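\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main1}{Theorem I}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\BMO{\mathrm{BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the form boundedness criterion]
{A short proof of the form boundedness criterion for second order
differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Maz'ya and Verbitsky which
describes the operators
$$\mathcal L=\dv(A\nabla\,\cdot\,)+\vec b\cdot\nabla+q$$
with complex distributional coefficients that are bounded from
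$L^{1,2}(\R^n)$, $n\ge2$, to its dual. The explicit Hodge decomposition
of the coefficients is included. Capacities, equilibrium potentials and
weighted norm inequalities are replaced by an absorption argument based
on Lagrange's identity. For a real potential $q$ and $n\ge3$, this
argument shows that the norm of $\nabla\Delta^{-1}q$ as a multiplier from
$L^{1,2}$ to $L^2$ is at most $n$ times the form bound of $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Form boundedness with respect to the Laplacian is the usual hypothesis
under which a differential operator with singular coefficients is defined
through its quadratic form. Maz'ya and Verbitsky characterized this
property for the Schr\"odinger operator in \cite{MV1}, and for an
arbitrary second order operator in \cite{MV2}. Our purpose is to prove the
main theorem of \cite{MV2} by simpler means.

We consider the operator
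$$
\mathcal Lu=\dv(A\nabla u)+\vec b\cdot\nabla u+qu,
\qquad u\in C_0^\infty(\R^n),
$$
whose coefficients are complex-valued distributions. An operator in
non-divergence form can be written in this way after a change of $\vec b$.
Let $\|\cdot\|$ denote the norm of $L^2(\R^n)$, and let $L^{1,2}(\R^n)$ be
the completion of $C_0^\infty(\R^n)$ under $\|\nabla u\|$. We call
$\mathcal L$ \emph{form bounded} if
\begin{equation}\label{E:fb}
|\langle\mathcal Lu,v\rangle|\le M\,\|\nabla u\|\,\|\nabla v\|,
\qquad u,v\in C_0^\infty(\R^n),
\end{equation}
and we denote the least such $M$ by $[\mathcal L]$. In particular, $[q]$
is the form bound of multiplication by $q$. Test functions are
complex-valued, and pairings are bilinear; the sesquilinear version of
\eqref{E:fb} is obtained by writing $\bar v$ for $v$.

For $\vec h\in L^2_{\rm loc}(\R^n)^n$, let $K(\vec h)\in[0,\infty]$ be the
best constant in the trace inequality
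\begin{equation}\label{E:tr}
\|u\,\vec h\|\le K(\vec h)\,\|\nabla u\|,\qquad u\in C_0^\infty(\R^n).
\end{equation}
Thus $K(\vec h)<\infty$ means that $|\vec h|^2$ lies in the class
$\mathfrak M^{1,2}_+(\R^n)$ of admissible measures of \cite{MV2}. We put
$$
(\Dv F)_i=\sum_j\partial_jF_{ij},\qquad
(\curl\vec b)_{ij}=\partial_jb_i-\partial_ib_j,
$$
$$
A^s=\tfrac12(A+A^t),\qquad A^c=\tfrac12(A-A^t),\qquad
\vec b_1=\vec b-\Dv A^c.
$$

\begin{main1}[Maz'ya and Verbitsky \cite{MV2}]
Let $n\ge2$, $A\in D'(\R^n)^{n\times n}$, $\vec b\in D'(\R^n)^n$, and
$q\in D'(\R^n)$.

{\rm(i)} The operator $\mathcal L$ is form bounded if and only if
$A^s\in L^\infty(\R^n)^{n\times n}$ and there are
$\vec c,\vec h\in L^2_{\rm loc}(\R^n)^n$ and a skew-symmetric matrix field
$F$ such that
\begin{gather}
\vec b=\vec c+\Dv F,\qquad q=\dv\vec h,\label{E:dec}\\
F-A^c\in\BMO(\R^n)^{n\times n},\qquad
|\vec c|^2+|\vec h|^2\in\mathfrak M^{1,2}_+(\R^n).\label{E:cond}
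\end{gather}

{\rm(ii)} If $\mathcal L$ is form bounded, then \eqref{E:dec} and
\eqref{E:cond} are satisfied by
\begin{equation}\label{E:expl}
\vec c=\nabla(\Delta^{-1}\dv\vec b),\qquad
\vec h=\nabla(\Delta^{-1}q),\qquad
F=\Delta^{-1}\curl\vec b_1+A^c.
\end{equation}
When $n=2$, one has $q=\dv\vec b=0$, so that $\vec c=\vec h=0$.
\end{main1}

\begin{remark}\label{R:inv}
By $\Delta^{-1}T$ we mean the solution $g\in\BMO$ of $\Delta g=T$, which
is unique up to a constant. The existence of the three potentials in
\eqref{E:expl} is part of the theorem. We also show that they are the
weak-$*$ limits in $\BMO$ of the Newtonian potentials of
$\dv(\psi_N\vec b_1)$, $\psi_Nq$ and $\curl(\psi_N\vec b_1)$, where
$\psi_N$ is a cut-off function at scale $N\to\infty$. This is how they are
defined in \cite{MV2}. Note that $\dv\vec b_1=\dv\vec b$.
\end{remark}

The hard part of Theorem I is the necessity of the trace inequality for
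$\vec c$ and $\vec h$. In \cite{MV1} and \cite{MV2} it is reduced to a
capacitary estimate, and the form is tested on powers of the equilibrium
potential of a compact set. This requires energy estimates for these
powers, their membership in the Muckenhoupt class $A_2$, and weighted
bounds for singular integrals. The interaction of $\vec b$ and $q$ is
handled in \cite{MV2} by a gauge transformation built from the same
potential; see also \cite{G} and the survey \cite{MV3}. For $\mathcal L=q$,
Jaye, Maz'ya and Verbitsky \cite{JMV1}, \cite{JMV2} found another route to
the representation $q=\dv\vec h$. They construct positive solutions of a
Schr\"odinger equation, with the help of reverse H\"older and doubling
estimates, and then pass to a Riccati equation.

Our proof rests on two observations. The first is that a real test
function $\phi$ supplies its own gauge. Comparing the form on $\phi$ with
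the form on $\phi\,e^{i\log|\phi|}$ shows that $q$ and $\vec b\cdot\nabla$
are form bounded separately. This leaves only the scalar problem, to be
solved for $q$ and for $\dv\vec b$.

The second is that the scalar problem can be solved by absorption. Let
$\vec h=\nabla\Delta^{-1}q$, and take the Hodge decomposition
$u\vec h=\nabla v+\Dv\omega$. Then $2\|u\vec h\|^2$ is the sum of
$-\langle q,uv\rangle$ and an error term made of expressions such as
$u\nabla v-v\nabla u$. These involve only the angular part of the gradient
of the vector $(u,v,\omega)$. The trace inequality, applied to the length
of this vector, involves only the radial part. The two parts share the
same energy, and this makes the error small enough to be absorbed. For
real $q$ and $n\ge3$ the outcome is
\begin{equation}\label{E:two}
\tfrac12\,[q]\le K(\nabla\Delta^{-1}q)\le n\,[q].
\end{equation}

The splitting into radial and angular parts is the one behind the
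diamagnetic inequality \cite[Ch.~7]{LL}, and the gain resembles the
improved gradient inequality of Stein and Weiss \cite{SW}. Its use in
Lemma~\ref{L:main} appears to be new. The idea of a logarithmic gauge
comes from \cite{MV2}. So do the treatment of the principal part, the
sufficiency argument, and the method of Lemma~\ref{L:bmo}, all of which we
give in full. We quote two theorems of harmonic analysis, both of which
are also used in \cite{MV2}: the $\mathcal H^1$--$\BMO$ duality, and the
Jacobian estimate of \cite{CLMS}. The latter enters only in the proof of
sufficiency.

These tools are stated in Sec.~\ref{S:prel}. In Sec.~\ref{S:red} the terms
of $\mathcal L$ are separated, and in Sec.~\ref{S:pot} we prove
\eqref{E:two}. The proof of Theorem I is completed in Sec.~\ref{S:hodge}.
The variants for $W^{1,2}(\R^n)$ given in \cite{MV2} are not discussed
here.

\section{Preliminaries}\label{S:prel}

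Let $B_r(z)$ be the open ball with center $z$ and radius $r$, and let
$B_r=B_r(0)$. We fix $\eta\in C_0^\infty(B_4)$ with $\eta=1$ on $B_2$. By
$\psi$ we denote any real function in $C_0^\infty(B_1)$ which equals $1$
near the origin, and we set $\psi_N(x)=\psi(x/N)$. Constants $C$ depend
only on $n$ and on these cut-off functions.

Let $\Gamma$ be the standard fundamental solution of $\Delta$. For vector
fields $\vec w$ and skew-symmetric matrix fields $F$,
\begin{equation}\label{E:hodge}
\Delta\vec w=\nabla\dv\vec w+\Dv\curl\vec w,\qquad \dv\Dv F=0.
\end{equation}
We will use Poincar\'e's inequality, Hardy's inequality
$\|u/|x|\,\|\le2\|\nabla u\|$ for $n\ge3$, and Lagrange's identity
\begin{equation}\label{E:lagr}
(a\cdot a')^2+\sum_{i<j}(a_ia'_j-a_ja'_i)^2=|a|^2|a'|^2,
\qquad a,a'\in\R^m.
\end{equation}

Mollifying the coefficients of $\mathcal L$ with a nonnegative kernel does
not increase $[\mathcal L]$, since the new form is an average of
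translates of the old one. Also,
\begin{equation}\label{E:lsc}
K(\vec h)\le\liminf_k K(\vec h_k)\quad\text{if }\vec h_k\to\vec h
\text{ in }D'(\R^n)^n.
\end{equation}
Indeed, \eqref{E:tr} is equivalent to
$|\langle\vec h,u\vec\phi\rangle|\le K(\vec h)\|\nabla u\|\,\|\vec\phi\|$
for all test functions $u$ and test fields $\vec\phi$. This inequality
passes to the limit, and it forces $\vec h\in L^2_{\rm loc}(\R^n)^n$.

The space $\BMO=\BMO(\R^n)$, taken modulo constants, is the dual of the
Hardy space $\mathcal H^1$, which contains all test functions with
integral zero \cite{FS}. By this duality and the theorem of Coifman,
Lions, Meyer and Semmes \cite{CLMS},
\begin{equation}\label{E:clms}
\Big|\int g\,(\partial_iu\,\partial_jv-\partial_ju\,\partial_iv)\,dx\Big|
\le C\,\|g\|_{\BMO}\|\nabla u\|\,\|\nabla v\|
\end{equation}
for $g\in\BMO$ and $u,v\in C_0^\infty(\R^n)$.

The next lemma will be used to remove the cut-off functions.

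\begin{lemma}\label{L:lim}
The equation $\Delta g=T$ has at most one solution in $\BMO$, up to a
constant. If $\{g_N\}$ is bounded in $\BMO$ and $\Delta g_N\to T$ in $D'$,
then $g=\Delta^{-1}T$ exists, $g_N\to g$ weak-$*$ in $\BMO$, and
$\nabla g_N\to\nabla g$ in $D'$.
\end{lemma}

\begin{proof}
A harmonic function $g\in\BMO$ satisfies
$|\nabla g(x)|\le Cr^{-1}\|g\|_{\BMO}$ for every $r>0$, by the interior
gradient estimate on $B_r(x)$. Hence it is constant. Derivatives of test
functions belong to $\mathcal H^1$, so every weak-$*$ cluster point of
$\{g_N\}$ solves $\Delta g=T$. There is therefore only one cluster point,
and $g_N$ converges to it by weak-$*$ compactness. Testing on derivatives
again, we get $\nabla g_N\to\nabla g$.
\end{proof}

\section{Reduction to the individual terms}\label{S:red}

In this section we test the form on $u=\phi\,e^{i\lambda}$ and $v=\bar u$,
where $\phi\in C_0^\infty(\R^n)$ and $\lambda\in C^\infty(\R^n)$ are real.
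For such functions,
\begin{equation}\label{E:gauge}
|\nabla u|^2=|\nabla\phi|^2+\phi^2|\nabla\lambda|^2,\qquad
\bar u\,\nabla u=\phi\nabla\phi+i\phi^2\nabla\lambda.
\end{equation}
A linear phase isolates $A^s$, and a logarithmic phase separates $\vec b$
from $q$.

\begin{proposition}\label{P:princ}
The operator $\mathcal L$ is form bounded if and only if $A^s$ is
essentially bounded and $\vec b_1\cdot\nabla+q$ is form bounded.
\end{proposition}

\begin{proof}
Since $\dv(A^c\nabla u)=-\Dv A^c\cdot\nabla u$, we have
$$\mathcal L=\dv(A^s\nabla\,\cdot\,)+\vec b_1\cdot\nabla+q.$$
The first term is form bounded when $A^s\in L^\infty$. It thus suffices to
show that $[\mathcal L]<\infty$ implies $A^s\in L^\infty$.

Take $\lambda=t\,\xi\cdot x$ with $\xi\in\R^n$. Then
$\langle\mathcal Lu,\bar u\rangle$ is a polynomial of degree at most two
in $t$, and the coefficient of $t^2$ is
$-\langle A^s\xi\cdot\xi,\phi^2\rangle$. Letting $t\to\infty$ in
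\eqref{E:fb} gives
$$
|\langle A^s\xi\cdot\xi,\phi^2\rangle|
\le[\mathcal L]\,|\xi|^2\int\phi^2\,dx.
$$
Apply this to the translates and dilates of one function $\phi$ with
$\int\phi^2\,dx=1$. We find that the mollifications of $A^s\xi\cdot\xi$
with kernel $\phi^2$ are uniformly bounded. So $A^s\xi\cdot\xi\in L^\infty$
for each $\xi$, and $A^s\in L^\infty$ by polarization.
\end{proof}

\begin{proposition}\label{P:sep}
If $\vec b\cdot\nabla+q$ is form bounded, then so are $q$,
$\vec b\cdot\nabla$ and $\dv\vec b$.
\end{proposition}

\begin{proof}
Let $M=[\vec b\cdot\nabla+q]$. We claim that
\begin{equation}\label{E:q}
|\langle q,\phi^2\rangle|\le4M\|\nabla\phi\|^2
\end{equation}
for all real test functions $\phi$. By mollification, we may assume that
$\vec b$ and $q$ are smooth. Put
$\alpha=\int\phi\,\vec b\cdot\nabla\phi\,dx$ and $\beta=\int q\phi^2\,dx$,
and take $\lambda=\frac12\log(\phi^2+\epsilon)$, $\epsilon>0$. By
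\eqref{E:gauge},
$$
|\nabla u|^2\le2|\nabla\phi|^2,\qquad
\bar u\,\nabla u=\Big(1+\frac{i\phi^2}{\phi^2+\epsilon}\Big)\phi\nabla\phi.
$$
Testing the form on $u,\bar u$ and letting $\epsilon\to0$, and then
testing it on $\phi,\phi$, we obtain
$$
|(1+i)\alpha+\beta|\le2M\|\nabla\phi\|^2,\qquad
|\alpha+\beta|\le M\|\nabla\phi\|^2.
$$
Hence $|\alpha|\le3M\|\nabla\phi\|^2$, and \eqref{E:q} follows.

Polarizing \eqref{E:q}, and splitting test functions into real and
imaginary parts, we get $[q]\le8M$. Therefore $[\vec b\cdot\nabla]\le9M$.
Finally, $[\dv\vec b]\le18M$, because
$\langle\dv\vec b,uv\rangle=-\langle\vec b,v\nabla u\rangle
-\langle\vec b,u\nabla v\rangle$.
\end{proof}

\section{The trace inequality for $\nabla\Delta^{-1}q$}\label{S:pot}

We come to the main lemma. It is stated for smooth, compactly supported
potentials, so that the quantity to be absorbed is finite.

\begin{lemma}\label{L:main}
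Let $n\ge3$, let $q\in C_0^\infty(\R^n)$ be real, and let
$\vec h=\nabla\Gamma*q$. Then $K(\vec h)\le n\,[q]$.
\end{lemma}

\begin{proof}
The field $\vec h$ is smooth and is $O(|x|^{1-n})$ at infinity, so
$K(\vec h)<\infty$ by Hardy's inequality. We may assume that $q\ne0$ and
multiply $q$ by a constant so that $K(\vec h)=1$. We must show that
$[q]\ge1/n$. Since $q$ and $\vec h$ are bounded, the inequalities defining
$[q]$ and $K(\vec h)$ extend to $W^{1,2}(\R^n)$.

Fix a real $u\in C_0^\infty(\R^n)$ with $\|\nabla u\|=1$, and put
$t=\|u\vec h\|\le1$. Let
$$\vec w=\Gamma*(u\vec h),\qquad v=\dv\vec w,\qquad\omega=\curl\vec w.$$
By \eqref{E:hodge}, and by Plancherel's theorem together with
\eqref{E:lagr},
\begin{equation}\label{E:pl}
u\vec h=\nabla v+\Dv\omega,\qquad
\|\nabla v\|^2+\sum_{i<j}\|\nabla\omega_{ij}\|^2=t^2.
\end{equation}
Let $U$ be the vector with components $u$, $v$ and $\omega_{ij}$, $i<j$,
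and let $\rho=|U|$. Since $U$ is smooth and $O(|x|^{1-n})$, both $U$ and
$\rho$ belong to $W^{1,2}$. Moreover, $\|\nabla U\|^2=1+t^2$.

Define the vector field $\vec J$ by
\begin{equation}\label{E:J}
J_i=(u\,\partial_iv-v\,\partial_iu)
+\sum_{j\ne i}(u\,\partial_j\omega_{ij}-\omega_{ij}\,\partial_ju).
\end{equation}
By \eqref{E:pl} and the product rule,
\begin{equation}\label{E:J2}
\vec J=u^2\vec h-(v\nabla u+\omega\nabla u)
=2u^2\vec h-\nabla(uv)-\Dv(u\omega).
\end{equation}
The gradient field $\vec h$ is orthogonal to the compactly supported,
divergence-free field $\Dv(u\omega)$, and $\dv\vec h=q$. Consequently,
\begin{equation}\label{E:lower}
\int\vec h\cdot\vec J\,dx=2t^2+\int quv\,dx\ge2t^2-[q].
\end{equation}

We now estimate $\vec J/\rho$ pointwise in two ways. On the set where
$\rho=0$ we have $\vec J=0$ and $\nabla\rho=0$ a.e., and there we put
$\vec J/\rho=0$. For a unit vector $e$, Schwarz's inequality and
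\eqref{E:lagr} give
\begin{align*}
e\cdot(v\nabla u+\omega\nabla u)
&=v\,(e\cdot\nabla u)
+\sum_{i<j}\omega_{ij}(e_i\,\partial_ju-e_j\,\partial_iu)\\
&\le(\rho^2-u^2)^{1/2}|\nabla u|.
\end{align*}
By \eqref{E:J2},
$|\vec J|\le|u|\,|u\vec h|+(\rho^2-u^2)^{1/2}|\nabla u|$, whence
\begin{equation}\label{E:first}
|\vec J/\rho|^2\le|u\vec h|^2+|\nabla u|^2.
\end{equation}

Next, apply \eqref{E:lagr} to $a=U$ and $a'=\partial_kU$, for which
$a\cdot a'=\rho\,\partial_k\rho$. Keeping only the pairs of components
that include $u$, and summing over $k$, we get
$$
\rho^2|\nabla\rho|^2+|u\nabla v-v\nabla u|^2
+\sum_{i<j}|u\nabla\omega_{ij}-\omega_{ij}\nabla u|^2
\le\rho^2|\nabla U|^2.
$$
Each $J_i$ in \eqref{E:J} is a sum of $n$ brackets, so $|\vec J|^2$ is at
most $n$ times the sum of the squares of all $n^2$ brackets. Up to sign,
these brackets are distinct components of the vectors
$u\nabla v-v\nabla u$ and $u\nabla\omega_{ij}-\omega_{ij}\nabla u$, $i<j$.
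Therefore
\begin{equation}\label{E:second}
|\nabla\rho|^2+\tfrac1n\,|\vec J/\rho|^2\le|\nabla U|^2.
\end{equation}

The right-hand sides of \eqref{E:first} and \eqref{E:second} both have
integral $1+t^2\le2$. Multiplying \eqref{E:first} by $1-\frac1n$ and
adding \eqref{E:second}, we obtain
$\|\nabla\rho\|^2+\|\vec J/\rho\|^2\le4-\frac2n$. Since $K(\vec h)=1$, it
follows that
$$
\int\vec h\cdot\vec J\,dx\le\|\rho\vec h\|\,\|\vec J/\rho\|
\le\|\nabla\rho\|\,\|\vec J/\rho\|\le2-\tfrac1n.
$$
Comparison with \eqref{E:lower} gives $2t^2\le2-\frac1n+[q]$. Real test
functions suffice in \eqref{E:tr}, so the supremum of $t$ over all our
choices of $u$ is $K(\vec h)=1$. Hence $[q]\ge1/n$.
\end{proof}

\begin{proposition}\label{P:pot}
Let $q\in D'(\R^n)$ be form bounded. If $n=2$, then $q=0$. If $n\ge3$,
then $\Delta^{-1}q$ exists and is the weak-$*$ limit of
$\Gamma*(\psi_Nq)$ in $\BMO$. Moreover,
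$K(\nabla\Delta^{-1}q)\le2n\,[q]$, and
$K(\nabla\Delta^{-1}q)\le n\,[q]$ if $q$ is real.
\end{proposition}

\begin{proof}
Choose a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and
to $0$ on $[-1,\infty)$. Among the permitted cut-off functions are
\begin{equation}\label{E:log}
\psi(x)=\chi(\epsilon\log|x|),\qquad\epsilon>0.
\end{equation}

If $n=2$, then $\|\nabla\psi_N\|^2=2\pi\epsilon\int(\chi')^2$ for this
$\psi$. Given a test function $v$, take $N$ so large that $\psi_Nv=v$.
Then $|\langle q,v\rangle|\le[q]\,\|\nabla\psi_N\|\,\|\nabla v\|
=O(\epsilon^{1/2})$, and so $q=0$.

Let $n\ge3$. As $[\bar q]=[q]$, the real and imaginary parts of $q$ have
form bounds at most $[q]$, and we may assume that $q$ is real. For any
$\psi$, Hardy's inequality gives
$$
\|\nabla(\psi_Nu)\|\le\kappa\,\|\nabla u\|,\qquad
\kappa=\sup|\psi|+2\sup\big(|x|\,|\nabla\psi|\big).
$$
Hence $[\psi_Nq]\le\kappa[q]$. Put $g_N=\Gamma*(\psi_Nq)$.
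Lemma~\ref{L:main}, applied to the mollifications of $\psi_Nq$, and
\eqref{E:lsc} yield
$$K(\nabla g_N)\le n\kappa\,[q].$$
Taking $u=\eta((x-z)/r)$ in \eqref{E:tr}, we deduce that
$\int_{B_r(z)}|\nabla g_N|^2\,dx\le C[q]^2r^{n-2}$ for every ball. By
Poincar\'e's inequality, $\{g_N\}$ is bounded in $\BMO$. Now
Lemma~\ref{L:lim} shows that $g_N\to\Delta^{-1}q$, and \eqref{E:lsc} gives
$K(\nabla\Delta^{-1}q)\le n\kappa[q]$. The left-hand side does not depend
on $\psi$, while $\kappa\to1$ as $\epsilon\to0$ in \eqref{E:log}.
\end{proof}

This proves the upper bound in \eqref{E:two}. The lower bound follows from
the estimates
\begin{equation}\label{E:easy}
[\vec h\cdot\nabla]\le K(\vec h),\qquad[\dv\vec h]\le2K(\vec h),
\end{equation}
which hold for any vector field by Schwarz's inequality, since
$\langle\dv\vec h,uv\rangle=-\int\vec h\cdot(v\nabla u+u\nabla v)\,dx$.

\section{The Hodge decomposition and the proof of Theorem I}\label{S:hodge}

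It remains to obtain a $\BMO$ bound for the potentials of the first order
term.

\begin{lemma}\label{L:bmo}
Let $n\ge2$, and suppose that $M=[\vec b\cdot\nabla]<\infty$. Then
$$\|\partial_j\Gamma*(\psi_Nb_k)\|_{\BMO}\le CM$$
for $j,k=1,\dots,n$ and all $N>0$.
\end{lemma}

\begin{proof}
Put $T=\psi_Nb_k$ and $g=\partial_j\Gamma*T$. We first check that, for
every ball $B$ of radius $r$,
\begin{equation}\label{E:loc}
|\langle T,\phi\rangle|\le CMr^{n/2}\|\nabla\phi\|,
\qquad\phi\in C_0^\infty(B).
\end{equation}
The function $v=\psi_N\phi$ is supported in a ball $B_s(z)$ with
$s=\min(r,N)$. By Poincar\'e's inequality,
$$
\|\nabla v\|\le C(1+r/N)\|\nabla\phi\|\le C\,(r/s)\,\|\nabla\phi\|.
$$
The function $u=(x_k-z_k)\,\eta((x-z)/s)$ satisfies
$\|\nabla u\|\le Cs^{n/2}$, and its gradient on $B_s(z)$ is the $k$-th
coordinate vector. Thus
$\langle T,\phi\rangle=\langle\vec b,v\nabla u\rangle$, and \eqref{E:loc}
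follows because $s^{n/2-1}r\le r^{n/2}$.

From here on we use only \eqref{E:loc} and the compactness of the support
of $T$. Both are preserved when $T$ is replaced by $rT(z+rx)$, and $g$ is
then replaced by $g(z+rx)$. So it is enough to bound the mean oscillation
of $g$ over $B_1$.

Let $a\in C_0^\infty(B_1)$, $\int a\,dx=0$, $\|a\|=1$, and put
$\phi=\partial_j\Gamma*a$. By Plancherel's theorem, $\|\nabla\phi\|\le1$.
Since $a$ has integral zero,
$$|\phi(x)|+|x|\,|\nabla\phi(x)|\le C|x|^{-n},\qquad|x|\ge2.$$
Set $\eta_0=\eta$ and $\eta_l(x)=\eta(2^{-l}x)-\eta(2^{1-l}x)$ for
$l\ge1$. These functions sum to $1$. For $l\ge1$, $\eta_l$ is supported
where $2^l\le|x|<2^{l+2}$, and $\nabla\eta_0$ vanishes on $B_2$. Hence
$\|\nabla(\eta_l\phi)\|\le C\,2^{-l(n/2+1)}$ for all $l\ge0$, and
\eqref{E:loc} gives
$$
|\langle g,a\rangle|=|\langle T,\phi\rangle|
\le\sum_{l\ge0}|\langle T,\eta_l\phi\rangle|
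\le CM\sum_{l\ge0}2^{-l}\le CM.
$$
By duality in $L^2(B_1)$, the restriction of $g$ to $B_1$ differs from a
constant by a function whose $L^2$ norm is at most $CM$.
\end{proof}

\begin{proof}[Proof of Theorem I]
Suppose that $A^s\in L^\infty$ and that \eqref{E:dec} and \eqref{E:cond}
hold. Then $\vec b_1=\vec c+\Dv G$, where $G=F-A^c$ is skew-symmetric and
has entries in $\BMO$. The operators $\vec c\cdot\nabla$ and $q$ are form
bounded by \eqref{E:easy}. So is $\Dv G\cdot\nabla$, by \eqref{E:clms} and
the identity
$$
\langle\Dv G,v\nabla u\rangle=-\sum_{i<j}\int G_{ij}\,
(\partial_iu\,\partial_jv-\partial_ju\,\partial_iv)\,dx.
$$
By Proposition~\ref{P:princ}, $\mathcal L$ is form bounded.

Conversely, let $\mathcal L$ be form bounded. By
Propositions~\ref{P:princ} and \ref{P:sep}, $A^s\in L^\infty$, and each of
$q$, $\vec b_1\cdot\nabla$ and $\dv\vec b_1=\dv\vec b$ is form bounded.
Put
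$$
f_N=\Gamma*\dv(\psi_N\vec b_1),\qquad G_N=\Gamma*\curl(\psi_N\vec b_1).
$$
By Lemma~\ref{L:bmo}, these are bounded in $\BMO$. By Lemma~\ref{L:lim},
they converge weak-$*$ to
$$f=\Delta^{-1}\dv\vec b,\qquad G=\Delta^{-1}\curl\vec b_1.$$
We choose the additive constants so that $G$ is skew-symmetric. According
to \eqref{E:hodge}, $\psi_N\vec b_1=\nabla f_N+\Dv G_N$, and in the limit
$\vec b_1=\nabla f+\Dv G$. Thus $\vec b=\vec c+\Dv F$, where
$\vec c=\nabla f$ and $F=G+A^c$ are as in \eqref{E:expl}, and
$F-A^c\in\BMO$.

Finally, we apply Proposition~\ref{P:pot} to $\dv\vec b$ and to $q$. If
$n=2$, both vanish, and $\vec c=\vec h=0$. If $n\ge3$, then
$K(\vec c)<\infty$, and $\vec h=\nabla\Delta^{-1}q$ satisfies
$\dv\vec h=q$ and $K(\vec h)<\infty$. This proves (ii) and the necessity
in (i), together with the convergence asserted in Remark~\ref{R:inv}.
\end{proof}

\end{document}
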